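# Spin-1 Atoms in Double Wells and Finite Lattices: Entanglement of Low-Lying and Thermal States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bipartite entanglement of $N$ antiferromagnetic spin-1 bosons in a double well, and on any finite connected lattice, up to an error that vanishes as $N\to\infty$. Wagner, Bruder, and Demler bounded the entanglement between two wells from below by an orbital term plus a spin term. For every $N$, we add a third term that makes this bound exact for singlets, and we give two-sided bounds for mixed states. At large $N$, the ground-state entanglement is $\frac34\ln N$ plus an explicit constant, while the earlier bound reaches at most $\frac12\ln N+O(1)$. The low-lying states are those of a single rotor, and entropies of this rotor give the distillable entanglement and the entanglement cost of all their superpositions and mixtures. This yields the distillable entanglement of the Gibbs state at every fixed temperature, also with a weak quadratic Zeeman shift.

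## I. Introduction

Bosonic atoms in an optical lattice keep their hyperfine spin, and tunneling correlates both the atom numbers and the spins of neighboring sites. A superlattice of double wells is the simplest setting with both kinds of correlation. For spin-1 atoms it is described by a Bose-Hubbard Hamiltonian with a spin-dependent interaction [1], which is antiferromagnetic for $^{23}$Na.

Wagner, Bruder, and Demler [2] showed that the entanglement of a pure state of the double well obeys $E\ge E_{\rm orbital}+E_{\rm spin}$. They did not determine how much this bound misses at large atom numbers, or how much entanglement survives at finite temperature. Later studies of the double well concentrate on few atoms [3].

More is known about singlets in general. Their entanglement entropy can be resolved by symmetry sectors [4]. Their distillable entanglement is at least $\langle\ln(2S_A+1)\rangle$, where $S_A$ is the spin of one subsystem. This is exact for singlet Gibbs states at infinite temperature, or without coupling across the cut [5–7].

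The antiferromagnetic model has a ground state of minimal spin [8] and an Anderson tower of low-lying states [9]. Rotor descriptions of it are well established [1,10]. Metlitski and Grover [11] found from rotor and sigma models that each broken generator adds a logarithm to the ground-state entanglement, and their argument predicts the coefficient $3/4$ obtained below. Kallin *et al.* [12] noted, in mean-field theory, that the logarithm in the subsystem entropy survives thermal excitation of the tower.

We prove the logarithmic law for the microscopic Hamiltonian and obtain its constant for every finite lattice and every cut. We then determine the entanglement of excited, mixed, and thermal states. These need not be singlets, and the two subsystems are strongly coupled.

Section II introduces the model, and Sec. III constructs its low-lying states. Section IV treats the entanglement, first for a double well with any number of atoms and then for any finite lattice with many atoms. The main results are Eqs. (18)–(20), (21)–(23), and (28).

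## II. Bose-Hubbard Hamiltonian for spin-1 atoms

Consider $N$ atoms on a connected lattice of $K\ge2$ sites,

$$
H_0=\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\varepsilon_in_i+\frac{U_2}{2}(\vec S_i^2-2n_i)\Big]-\sum_{\langle ij\rangle}t_{ij}\,(b_i^\dagger\cdot b_j+b_j^\dagger\cdot b_i).\tag{1}
$$

Here $b_i=(b_{ix},b_{iy},b_{iz})$, and $b_{iz}$ annihilates an atom with zero spin projection. The double well is the case $K=2$, $t_{12}=t$. The total spin is $S$ and its projection is $M$.

Except in Sec. IV A, the lattice, the offsets $\varepsilon_i$, and the couplings $U_0,U_2,t_{ij}>0$ are fixed, and $N$ is large. The letters $C,c$ denote positive constants independent of $N$. A quantity of order $N^{-c}$ is called *negligible*, and $\simeq$ means equality up to a negligible term.

The order parameter of a site lies in the three-dimensional manifold

$$
\mathcal M=\{u=e^{i\varphi}x:\ x\in S^2\}\subset\mathbb C^3,\qquad(\varphi,x)\sim(\varphi+\pi,-x).
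$$

The symmetry group $U(1)\times SO(3)$ acts transitively on it. Integrals over $\mathcal M$ and $S^2$ use the uniform probability measure, and the spherical harmonics are normalized accordingly.

We identify the single-site state $|n_i,S_i,m_i\rangle$ with $e^{in_i\varphi_i}Y_{S_im_i}(x_i)$. The physical states are then the functions on $\mathcal M^K$ with $\sum_in_i=N$ and all $S_i\le n_i$. The Appendix shows that, after dropping a constant,

$$
H_0=T+Nv+R,\tag{2}
$$

$$
T=\sum_i\Big[\frac{U_0}{2}(n_i-a_i)^2+\frac{U_2}{2}\vec S_i^2\Big],\qquad v=\frac1K\sum_{\langle ij\rangle}t_{ij}|u_i-u_j|^2 .
$$

The real numbers $a_i=\bar n+O(1)$, where $\bar n=N/K$, add up to $N$. In every physical state,

$$
|\langle R\rangle|\le\eta\langle1+T\rangle+N^{3/4}\langle v^2\rangle,\qquad\eta=CN^{-3/4}.\tag{3}
$$

Thus $H_-\le H_0\le H_+$ as quadratic forms on physical states, where

$$
H_\pm=(1\pm\eta)T+Nv\pm N^{3/4}v^2\pm\eta .
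$$

## III. Low-lying states

Let $S_0=N^\gamma$, and let $\mathcal R$ be the span of the $Y_{SM}$ with $S\le S_0$ and $S\equiv N\pmod 2$. Normalized functions in $\mathcal R$ and their first two derivatives are bounded by a fixed power of $S_0$, written $\mathrm{poly}(S_0)$. We fix $\gamma>0$ so small that the finitely many errors of the form $\mathrm{poly}(S_0)N^{-c}$ below are negligible.

In this section we prove that the lowest level of $H_0$ in each of these sectors $(S,M)$ is nondegenerate, with energy

$$
\mathcal E_S\simeq\mathcal E+\frac{U_2}{2K}S(S+1),\tag{4}
$$

and that all other levels lie above $\mathcal E+cS_0^2$. The reference energy $\mathcal E$ is defined below.

Let $W$ be the isometry that maps $Y_{SM}\in\mathcal R$ to the corresponding eigenstate, and fix a site $r$. We also prove that, with suitable phases of the eigenstates,

$$
\|W-V\|\simeq0,\qquad V\chi=\chi(x_r)\,\Phi,\tag{5}
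$$

where $\Phi$ is a single rotation-invariant function.

### A. Relative motion

At total number $N$ we have $n_r-a_r=-\sum_{i\ne r}(n_i-a_i)$. Let $G$ be obtained from $T+Nv$ by making this substitution and replacing $\vec S_r$ by $-\sum_{i\ne r}\vec S_i$. It agrees with $T+Nv$ on rotation-invariant functions. It has no derivative in $u_r$, so for each $u_r$ it is a Schrödinger operator on $\mathcal M^{K-1}$. Its potential has one zero, at $u_i=u_r$, and this zero is nondegenerate.

For such an operator on a compact manifold, the harmonic approximation theorem [13] gives the $k$th eigenvalue as

$$
\sqrt N\,\omega_k+O(N^{2/5}).\tag{6}
$$

Here $\sqrt N\omega_1<\sqrt N\omega_2\le\dots$ are the levels of the oscillator obtained by freezing the kinetic coefficients at the zero and expanding $v$ to second order. The oscillator's Gaussian ground state, smoothly cut off, has energy $\sqrt N\omega_1+O(N^{2/5})$.

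The $a_i$ do not affect Eq. (6). Indeed, localizing with a fixed partition of unity costs $O(1)$. Away from the zero, the potential exceeds $cN$. Near it, the $a_i$ are removed by the factor $e^{i\sum a_i\varphi_i}$.

Now set all $a_i=0$ in $H_-$, and let it act on all functions on $\mathcal M^K$. Define $\mathcal E$ as its lowest eigenvalue and $g>0$ as its normalized ground state. By uniqueness, $g$ is invariant under $U(1)\times SO(3)$. The positive ground state of $G$ at $a_i=0$ also extends to an invariant function on $\mathcal M^K$. Using it as a trial state gives

$$
\mathcal E\le\sqrt N\omega_1+CN^{2/5}.\tag{7}
$$

Writing $T_0$ for $T$ at $a_i=0$, we obtain

$$
\langle v\rangle_g\le CN^{-1/2},\qquad\langle v^2\rangle_g\le CN^{-1},\qquad\|T_0g\|\le CN^{1/2}.\tag{8}
$$

The first bound follows from $Nv-N^{3/4}v^2\ge Nv/2$. For the second, integration by parts shows that the energy of $\sqrt v\,g$, measured from $\mathcal E$, is at most $C\int g^2|\nabla\sqrt v|^2\le C$. It is also at least $\frac N2\langle v^2\rangle_g-(\mathcal E+\eta)\langle v\rangle_g$. The third bound follows from the second and the eigenvalue equation.

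Next, $\vec S_r=\vec S-\sum_{i\ne r}\vec S_i$ implies

$$
\|\vec S_r\psi\|^2\ge(1-N^{-1/4})\Big\|\sum_{i\ne r}\vec S_i\psi\Big\|^2-N^{1/4}\|\vec S\psi\|^2 .
$$

For total spin at most $S_0$, therefore,

$$
H_-\ge(1-CN^{-1/4})\,G-CN^{1/4}S_0^2.\tag{9}
$$

By Eqs. (6) and (7), the right-hand side exceeds $\mathcal E+c\sqrt N$ on states orthogonal to the ground space of $G$.

We now describe that ground space. The stabilizer of $u_r$ is $O(2)$. The ground state at fixed $u_r$ spans a one-dimensional representation of it, and so is invariant under rotations about $x_r$. Rotating it therefore defines a ground state $\Xi_x$ for each $u_r=x\in S^2$.

A function of total number $N$ is determined by its values at $\varphi_r=0$, and it acquires the sign $(-1)^N$ when all $u_i$ are reversed. The ground space thus consists of the functions $\chi(x_r)\Xi_{x_r}$ with $\chi$ of one definite parity. By the min-max principle, a sector $(S,M)$ with $S\le S_0$ has at most one level below $\mathcal E+c\sqrt N$. For one parity of $S$ it has none.

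### B. Rotational motion

Restoring the $a_i$ and integrating by parts gives

$$
\langle Fg|H_--\mathcal E|Fg\rangle=(1-\eta)\int g^2\sum_i\Big[\frac{U_0}{2}|(n_i-a_i)F|^2+\frac{U_2}{2}|\vec S_iF|^2\Big].\tag{10}
$$

Since $\sum_i|\vec S_iF|^2\ge|\vec SF|^2/K$ and $\vec Sg=0$, we have for all total spins

$$
H_0\ge\mathcal E+(1-\eta)\frac{U_2}{2K}\vec S^2.\tag{11}
$$

For the upper bound we multiply $g$ by a function of the order parameter, as in the usual construction of tower states [14]. Let $\zeta$ be a smooth function of $v$ that equals one near $v=0$ and has small, fixed support. On this support, a choice of $(\varphi_r,x_r)$ determines nearby representatives $(\varphi_i,x_i)$ of all the $u_i$. For normalized $\chi\in\mathcal R$, put

$$
\Theta=\zeta\,e^{i\sum_ia_i\varphi_i},\qquad\psi_\chi=g\,\Theta\,\frac1K\sum_i\chi(x_i).
$$

Changing the representative of $u_r$ multiplies both $\Theta$ and $\chi$ by $(-1)^N$. Hence $\psi_\chi$ is a function on $\mathcal M^K$. It has total number $N$ and transforms under rotations like $\chi$.

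By Eq. (8), the region where $\zeta\ne1$ has weight $O(N^{-1/2})$ under $g^2$. Elsewhere $|x_i-x_r|\le C\sqrt v$. Moreover, $u_r$ is uniformly distributed. It follows that $\|\psi_\chi\|\simeq1$, and Eq. (10) gives

$$
\langle\psi_\chi|H_--\mathcal E|\psi_\chi\rangle\simeq\frac{U_2}{2K}\|\vec\ell\chi\|^2,
$$

where $\vec\ell$ is the angular momentum on $S^2$. Equation (8) also gives

$$
\langle\psi_\chi|v^2|\psi_\chi\rangle\le\mathrm{poly}(S_0)N^{-1},\qquad\|T\psi_\chi\|\le\mathrm{poly}(S_0)N^{1/2}.
$$

Replacing $H_-$ by $H_+$ therefore has a negligible effect.

To obtain physical states, let $\Pi$ project onto $|n_i-\bar n|\le\bar n/4K$ and $S_i\le\bar n/4K$ for all $i\ne r$. Then $\Pi\psi_\chi$ has $S_r\le\bar n/4+S_0\le n_r$, so it is physical. Since $T\ge cN^2$ on the complement of $\Pi$,

$$
\|(1-\Pi)\psi_\chi\|\le\mathrm{poly}(S_0)N^{-3/2}.
$$

The projection does not increase $\langle T\rangle$. The rest of $H_+-\mathcal E$ is a function bounded by $CN$, whose expectation changes negligibly.

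Together with Eq. (11), this proves Eq. (4). It also shows that the parity with a low level in Sec. III A is $S\equiv N$. Equations (9) and (11) then give the claimed bound on all other levels. Because of the gap within each sector, $\Pi\psi_{Y_{SM}}$ is negligibly far from the eigenstate.

Finally, define $\Phi=\Pi g\Theta/\|\Pi g\Theta\|$. The projection $\Pi$ commutes with $\chi(x_r)$, and replacing each $\chi(x_i)$ by $\chi(x_r)$ changes $\psi_\chi$ negligibly. This proves Eq. (5). The density $|\Phi|^2$ is invariant, so $V$ is an exact isometry, and $V\mathcal R$ is physical. The same estimates with $\chi=1$ give

$$
\langle v\rangle_\Phi\le CN^{-1/2},\qquad\langle G\rangle_\Phi\simeq\mathcal E.\tag{12}
$$

For odd $N$, the sign of $\Phi$ depends on the representative of $u_r$. This sign cancels in every expectation value used here.

### C. Temperature and magnetic field included

We add a quadratic Zeeman shift $q=\kappa/N$ with fixed real $\kappa$:

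$$
H=H_0+\kappa Q,\qquad Q=1-\frac1N\sum_ib_{iz}^\dagger b_{iz}.
$$

The corresponding rotor Hamiltonian, on functions of parity $(-1)^N$, is

$$
h=\frac{U_2}{2K}\vec\ell^{\,2}+\kappa(1-x_z^2).\tag{13}
$$

Let $h_{\mathcal R}$ be its compression to $\mathcal R$. Equation (A1) gives $\|(b_{iz}-\sqrt{\bar n}\,\bar u_{iz})\psi\|^2\le C\langle1+T\rangle_\psi/N$. With Eqs. (4), (5), and (12), this shows that $W^\dagger(H-\mathcal E)W\simeq h_{\mathcal R}$ in norm.

Put $P=WW^\dagger$. Since $0\le Q\le1$, the blocks of $\kappa Q$ between $P$ and $1-P$ are bounded below by $-P/S_0-\kappa^2S_0(1-P)$. Hence

$$
H-\mathcal E\ge W(h_{\mathcal R}-\delta)W^\dagger+cS_0^2(1-P),\qquad\delta\simeq0.\tag{14}
$$

Fix $\beta>0$. Let $\rho_\beta=e^{-\beta(H-\mathcal E)}/Z$ and $\sigma_{\mathcal R}=e^{-\beta h_{\mathcal R}}/Z_{\mathcal R}$. The dimension of the physical space is polynomial in $N$, so Eq. (14) bounds $\ln(Z/Z_{\mathcal R})$ from above by a negligible quantity. The relative entropy satisfies $D(W\sigma_{\mathcal R}W^\dagger\|\rho_\beta)\simeq\ln(Z/Z_{\mathcal R})$. Pinsker's inequality now gives

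$$
\|\rho_\beta-W\sigma_{\mathcal R}W^\dagger\|_1\simeq0.\tag{15}
$$

The same argument applies within a sector of fixed magnetization $M$.

## IV. Entanglement for spin-1 bosons

Divide the sites into nonempty sets $A$ and $B$, with $r\in B$. We write $\mathcal S$ for the von Neumann or Shannon entropy and use natural logarithms. Let $E_D$, $E_C$, $E_F$, and $E_R$ denote the distillable entanglement, entanglement cost, entanglement of formation, and relative entropy of entanglement. Local operations are not restricted by a superselection rule. For pure states, all four equal $E=\mathcal S(\rho_A)$.

We use three known facts. The first is the chain [15]

$$
\mathcal S(\rho_A)-\mathcal S(\rho)\le E_D\le E_R\le E_F\le\mathcal S(\rho_A).\tag{16}
$$

The second is continuity [16]. Between states at trace distance $\delta$ in dimension $d\ge2$, each of $\mathcal S$, $E_R$, $E_F$, and $E_C$ changes by at most $C\delta^{1/4}\ln d$. Our dimensions are polynomial in $N$, so negligible distances cause negligible changes.

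The third concerns a local projective measurement with probabilities $p_k$ and resulting states $\rho_k$ [17]:

$$
E_R(\rho)\le\mathcal S(p)+\sum_kp_k\big[\mathcal S(\rho_k)+E_R(\rho_k)\big]-\mathcal S(\rho).\tag{17}
$$

To see this, choose a closest separable state $\tilde\rho_k$ to $\rho_k$ within the $k$th block. The right-hand side equals $D(\rho\|\sum_kp_k\tilde\rho_k)$.

### A. Double well with an arbitrary number of bosons

Consider any state of the double well with definite $N$, $S$, and $M$. No Hamiltonian enters here, so both signs of $U_2$ are covered. As in Ref. [2], $E_{\rm orbital}$ is the entropy of $n_L$, and $E_{\rm spin}$ is the mean entanglement of the basis vectors with definite $n_L,S_L,S_R$. If $p(n,j)$ is the probability that $n_L=n$ and $S_L=j$, define

$$
E_{\rm sym}=-\sum_{n,j}p(n,j)\ln\frac{p(n,j)}{2j+1}.
$$

We prove that pure states obey

$$
E\ge E_{\rm orbital}+E_{\rm spin}+I(S_L:S_R\,|\,n_L),\tag{18}
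$$

$$
E_{\rm sym}-\ln(2S+1)\le E\le E_{\rm sym},\tag{19}
$$

where $I$ is the classical conditional mutual information. Mixed states obey

$$
-\ln(2S+1)\le E_D(\rho)-\big[E_{\rm sym}-\mathcal S(\rho)\big]\le\ln(S+1).\tag{20}
$$

For Eq. (18), note that $\rho_L$ is block diagonal in $n_L$. Hence $E-E_{\rm orbital}$ is the mean entanglement at fixed $n_L$. Measuring $S_R$ lowers this by the Holevo information of the resulting left states. By Holevo's bound, the decrease is at least $I(S_L:S_R|n_L)$. Measuring $S_L$ as well cannot raise the mean entanglement, and it leaves $E_{\rm spin}$.

For Eq. (19), let $\bar\rho$ be the average of $\rho$ over global rotations. It is an equal mixture of $2S+1$ states, one of which is $\rho$. Thus $\rho_L\le(2S+1)\bar\rho_L$. Each multiplet $(n,j)$ occurs once in a well, so $\bar\rho_L$ equals $p(n,j)/(2j+1)$ on that multiplet. Therefore

$$
0\le E_{\rm sym}-\mathcal S(\rho_L)=D(\rho_L\|\bar\rho_L)\le\ln(2S+1).
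$$

With Eq. (16), this also gives the lower bound in Eq. (20).

For the upper bound, apply Eq. (17) to a measurement of $(n_L,S_L,m_L)$. The outcome entropy is at most $E_{\rm sym}$, and each $\rho_k$ is a product state. Its rank is at most $S+1$, because $n_R$, $m_R$, and the parity of $S_R$ are fixed, and $|S_R-S_L|\le S$.

For singlets, $S_L=S_R$ and $E_{\rm spin}=\langle\ln(2S_L+1)\rangle$, so all three bounds are equalities. They then reduce to the symmetry-resolved entropy [4] and to Rains's formula for maximally correlated states [18].

### B. Large boson numbers

Let $\Gamma$ be the nonnegative square root of the lattice Laplacian, defined by $y^T\Gamma^2y=\sum_{\langle ij\rangle}t_{ij}(y_i-y_j)^2$. Its kernel consists of the constant vectors. The matrix

$$
\Gamma_{AA}^{-1}\Gamma_{AB}\Gamma_{BB}^{-1}\Gamma_{BA}
$$

therefore has the simple eigenvalue one and $|A|-1$ further eigenvalues $\xi_k\in[0,1)$. Put

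$$
\Gamma_A=\sum_{i,j\in A}\Gamma_{ij},\qquad\nu_k=\frac1{2\sqrt{1-\xi_k}},
$$

and $f(\nu)=(\nu+\frac12)\ln(\nu+\frac12)-(\nu-\frac12)\ln(\nu-\frac12)$. Define

$$
E_0=\frac14\ln\frac{2N}{KU_0}+\frac12\ln\frac{2N}{KU_2}+\frac12\ln\frac{\pi e^3\Gamma_A^3}{4}+3\sum_{k=1}^{|A|-1}f(\nu_k).\tag{21}
$$

For a density matrix $\sigma$ on $\mathcal R$, let $\mu(x)=\sigma(x,x)$ be the density of the rotor axis, and let $D(\mu)=\int\mu\ln\mu$. We prove that $\rho=W\sigma W^\dagger$ satisfies, uniformly in $\sigma$,

$$
E_D(\rho)\simeq E_R(\rho)\simeq E_0-D(\mu)-\mathcal S(\sigma),\tag{22}
$$

$$
E_C(\rho)\simeq E_F(\rho)\simeq E_0-\max\sum_kp_kD(|\chi_k|^2).\tag{23}
$$

The maximum runs over all decompositions $\sigma=\sum_kp_k|\chi_k\rangle\langle\chi_k|$.

By Eq. (5) and continuity, it suffices to treat $\rho=V\sigma V^\dagger$. Continuity of $E_D$ is not needed, because we will show that its two neighbors in Eq. (16) agree.

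Let $\tau_u$ be the state of $A$ in $\Phi$, conditioned on $u_r=u$. For a density $\mu$ on $\mathcal M$, write $\tau[\mu]=\int\mu(u)\tau_u\,du$, and put $\tau=\tau[1]$. The form of $V$ gives exactly

$$
\rho_A=\tau[\mu].\tag{24}
$$

The $\tau_u$ are related by symmetry transformations and $\tau$ is invariant. Hence $\mathrm{Tr}\,\tau_u\ln\tau$ is independent of $u$, and

$$
\mathcal S(\tau[\mu])=\mathcal S(\tau)-D(\tau[\mu]\,\|\,\tau).
$$

Choose a site $l\in A$. Measuring $u_l$ gives the uniform density in $\tau$. In $\tau[\mu]$ it gives $\mu'$, the conditional mean of $\mu(u_r)$ given $u_l$ under $|\Phi|^2$. Monotonicity of the relative entropy, applied to this measurement and to the preparation $u\mapsto\tau_u$, yields

$$
D(\mu')\le D(\tau[\mu]\,\|\,\tau)\le D(\mu).
$$

To compare the two ends, join $u_l$ to $u_r$ by a shortest geodesic, which is almost surely unique. Its mean length is $O(N^{-1/4})$ by Eq. (12). By symmetry, the point at any fixed fraction along it is uniformly distributed and independent of the length. Thus

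$$
\|\mu'-\mu\|_1\le CN^{-1/4}\|\nabla\mu\|_1 .
$$

If this is negligible and $\mu$ is bounded by a power of $N$, the modulus of continuity of $s\ln s$ gives $D(\mu')\simeq D(\mu)$. Consequently,

$$
\mathcal S(\tau[\mu])\simeq\mathcal S(\tau)-D(\mu).\tag{25}
$$

Both conditions hold for every $\sigma$ on $\mathcal R$.

### C. The constant

To find $\mathcal S(\tau)$, we apply Eq. (25) to a density so narrow that $\mathcal M$ looks flat:

$$
\mu_d(u)\propto e^{-|u-\hat z|^2/2d^2},\qquad d=N^{-1/5}.
$$

This is allowed because $\|\nabla\mu_d\|_1\le C/d$. The Riemannian volume of $\mathcal M$ is $4\pi^2$, so

$$
D(\mu_d)\simeq\ln(4\pi^2)-\tfrac32\ln(2\pi ed^2).\tag{26}
$$

Near $\hat z$, use the coordinates $(y_i^0,y_i^1,y_i^2)=(\varphi_i,x_{ix},x_{iy})$. The oscillator of Sec. III A describes the relative motion for the potential $\frac NK\sum_\alpha y^{\alpha T}\Gamma^2y^\alpha$. Its ground state is

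$$
\Omega(y)=\exp\Big(-\frac12\sum_{\alpha=0}^2w_\alpha\,y^{\alpha T}\Gamma y^\alpha\Big),\qquad w_0=\sqrt{\frac{2N}{KU_0}},\quad w_1=w_2=\sqrt{\frac{2N}{KU_2}},
$$

evaluated at $y_r=0$.

At $u_r=\hat z$, both $\Phi$ and the normalized, cut-off function $e^{i\sum a_i\varphi_i}\Omega$ have $\langle G\rangle\le\sqrt N\omega_1+CN^{2/5}$. For $\Phi$ this follows from Eqs. (7) and (12). The gap of $G$ is of order $\sqrt N$, so the two functions are negligibly far apart, up to a phase.

Other values of $u_r$ are reached by symmetry. Apart from negligible tails, only $|y_r|\le d\ln N$ and $|y_i-y_r|\le N^{-1/4}\ln N$ contribute. In this region, the phase shift and shortest rotation taking $u_r$ to $\hat z$ act as

$$
y_i\mapsto y_i-y_r+O(d^2\ln^2N),
$$

with no error in the phases. The error changes the exponent of $\Omega$ by $O(N^{-3/20}\ln^3N)$. The volume element is flat up to a negligible relative error. Hence $\sqrt{\mu_d(u_r)}\,\Phi$ is negligibly far from the normalized function

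$$
e^{i\sum a_i\varphi_i}\,\Omega(y)\,e^{-|y_r|^2/4d^2}.\tag{27}
$$

The phase factor is a product of local unitaries. The reduced spectrum of the remaining Gaussian is a product of geometric sequences, which can be cut at polynomial rank at negligible cost in weight and entropy. Its entropy therefore equals $\mathcal S(\tau[\mu_d])$ up to a negligible term.

For a wave function $e^{-y^TXy/2}$, the entropy of $A$ is $\sum f(\nu)$, where $4\nu^2$ runs over the eigenvalues of $(X^{-1})_{AA}X_{AA}$ [20]. For component $\alpha$ of Eq. (27), a rescaling gives

$$
X_{ij}=\Gamma_{ij}+m\,\delta_{ir}\delta_{jr},\qquad m=\frac1{2w_\alpha d^2}\simeq0.
$$

Here $(X^{-1})_{ij}=1/m+O(1)$. The largest eigenvalue is thus $\Gamma_A/m+O(1)$, and it contributes

$$
f(\nu)\simeq\ln(e\nu)\simeq\tfrac12\ln\big(e^2w_\alpha d^2\Gamma_A/2\big).
$$

By block inversion, the other eigenvalues are $(1-\xi_k)^{-1}+O(m)$. Adding the three components and using Eqs. (25) and (26), we find that $d$ cancels:

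$$
\mathcal S(\tau)\simeq\ln(4\pi^2)+\frac12\sum_\alpha\ln\frac{e\,w_\alpha\Gamma_A}{4\pi}+3\sum_kf(\nu_k)=E_0 .
$$

This proves Eqs. (22) and (23) for pure states.

### D. Mixed states

The pure-state decompositions of $V\sigma V^\dagger$ are the images of those of $\sigma$. The pure-state result therefore gives $E_F$ in Eq. (23). By Eq. (24), tracing out $B$ is a measure-and-prepare channel on $V\mathcal R$. For states supported on a subspace with this property, $E_C=E_F$ [19]. This completes the proof of Eq. (23).

The lower bound in Eq. (22) follows from Eqs. (16) and (25). For the upper bound, we measure the axis $\pm x_r$ with an intermediate resolution. It is fine enough to leave an almost pure state, and coarse enough for $A$ to predict the result.

Divide the sphere, with antipodes identified, into $O(s^{-2})$ cells $\mathcal C_k$ of diameter at most $s=N^{-1/16}$ and total boundary length $O(1/s)$. Finding the cell of $x_r$ is a projective measurement on a finite-dimensional extension of the space of $B$. Such an extension does not change $E_R$. Equation (17) and $E_R(\rho_k)\le\mathcal S(\rho_{k,A})$ give

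$$
E_R(\rho)\le\mathcal S(\rho_A)-\mathcal S(\sigma)+\mathcal S(k|A)+\sum_kp_k\mathcal S(\rho_k).
$$

Here $\mathcal S(k|A)=\mathcal S(p)+\sum_kp_k\mathcal S(\rho_{k,A})-\mathcal S(\rho_A)$ is the conditional entropy of the outcome. We show that the last two terms are negligible.

For the first, let $A$ guess $k$ by measuring the cell of $x_l$. The guess fails only if the two axes are more than $N^{-1/8}$ apart, or if $x_r$ lies within $N^{-1/8}$ of a cell boundary. By Eq. (12), the failure probability is at most

$$
C\,\|\mu\|_\infty\big(N^{-1/4}+N^{-1/16}\big)\simeq0.
$$

Data processing and Fano's inequality give $\mathcal S(k|A)\simeq0$.

For the second, diagonalize $\sigma=\sum_a\lambda_a|\chi_a\rangle\langle\chi_a|$, and let $z_x$ be the vector with components $\sqrt{\lambda_a}\,\chi_a(x)$. The state $\rho_k$ has the same nonzero spectrum as

$$
\frac1{p_k}\int_{\mathcal C_k}|z_x\rangle\langle z_x|\,dx .
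$$

Within a cell, $z_x$ varies by at most $s\,\mathrm{poly}(S_0)$, up to its sign. The weight outside the largest eigenvalue, averaged over $k$, is therefore some $\delta\le s^2\,\mathrm{poly}(S_0)$. By concavity,

$$
\sum_kp_k\mathcal S(\rho_k)\le-\delta\ln\delta-(1-\delta)\ln(1-\delta)+\delta\ln\dim\mathcal R\simeq0.
$$

Thus $E_R(\rho)\simeq\mathcal S(\rho_A)-\mathcal S(\rho)$, and Eq. (22) follows.

### E. Thermal states

Let $\sigma_\beta=e^{-\beta h}/Z_h$ be the Gibbs state of the rotor (13), and let $\mu_\beta$ be its density on the sphere. For every fixed $\beta>0$ and $\kappa$,

$$
E_D(\rho_\beta)=E_0-D(\mu_\beta)-\mathcal S(\sigma_\beta)+o(1).\tag{28}
$$

The same formula holds for $E_R$. It also holds at fixed magnetization $M$ if $h$ is restricted to $\ell_z=M$.

Equations (15), (16), and (22) prove this with $\sigma_{\mathcal R}$ in place of $\sigma_\beta$, so only the cutoff remains to be removed. The Rayleigh-Ritz principle gives $D(\sigma_{\mathcal R}\|\sigma_\beta)=\ln(Z_h/Z_{\mathcal R})\to0$. Hence the states converge in trace norm, and their densities converge in $L^1$.

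Their values of $\langle\vec\ell^{\,2}\rangle$ stay bounded, so the entropies converge [16]. The Cauchy-Schwarz inequality gives $\int|\nabla\sqrt\mu|^2\le\langle\vec\ell^{\,2}\rangle$, and Sobolev's inequality then bounds $\int\mu^2$. Thus $\mu\ln\mu$ is uniformly integrable, and $D(\mu)$ converges as well.

Without a field or a constraint on $M$, we have $\mu_\beta=1$, and Eq. (28) becomes

$$
E_D(\rho_\beta)=E_0+\sum_{S\equiv N\,(\mathrm{mod}\,2)}(2S+1)\,p_S\ln p_S+o(1),\qquad p_S=\frac{e^{-\beta U_2S(S+1)/2K}}{Z_h}.
$$

The loss relative to $E_0$ is the thermal entropy of the rotor. It is independent of the cut, the tunneling amplitudes, and $U_0$.

At fixed $M$, the operator $h$ has a nondegenerate ground state $\chi_\kappa$. Equation (14), the variational principle, and the same limiting argument give the ground-state entanglement $E_0-D(|\chi_\kappa|^2)+o(1)$. A Zeeman shift of order $U_2/N$ thus changes the entanglement by an amount of order one. It pushes the rotor to the poles for $q>0$ and to the equator for $q<0$. This is the large-$N$ counterpart of the sensitivity to weak fields reported for four atoms in Ref. [2].

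### F. Comparison with the orbital and spin entanglement

For the double well, $\Gamma_A=\sqrt{t/2}$ and the sum in Eq. (21) is empty. For any fixed offset between the wells,

$$
E_0=\frac14\ln\frac{2tN}{U_0}+\frac12\ln\frac{2tN}{U_2}+\frac12\ln\frac{\pi e^3}{32}.\tag{29}
$$

The lowest state with spin $(S,M)$, $S\equiv N$, has $E\simeq E_0-\int|Y_{SM}|^2\ln|Y_{SM}|^2$. For the ground states, on any lattice, Eqs. (22) and (23) give the following limits.

| State | $E_0-E_D$ | $E_0-E_C$ |
|---|---|---|
| $N$ even | $0$ | $0$ |
| $N$ odd, $M=0$ | $\ln3-\frac23$ | $\ln3-\frac23$ |
| $N$ odd, $M=\pm1$ | $\ln6-\frac53$ | $\ln6-\frac53$ |
| $N$ odd, equal mixture | $\ln3$ | $\ln3-\frac23$ |

For the last entry, note that every density $|\chi|^2$ with $S=1$ is a convex combination of rotated copies of $3x_z^2$. Since $D$ is convex, the decomposition into the three Cartesian states is optimal. The mixture thus costs $2/3$ nat more to prepare than can be distilled from it.

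In all tower states, $H_-\le H_0$ gives $\langle T\rangle\le C\sqrt N$. The variance of $n_L$ and the mean of $\vec S_L^2$ are therefore $O(\sqrt N)$. The maximum-entropy bound at given variance and Jensen's inequality yield

$$
E_{\rm orbital}\le\tfrac14\ln N+C,\qquad E_{\rm spin}\le\langle\ln(2S_L+1)\rangle\le\tfrac14\ln N+C .
$$

At fixed $S$, the bound of Ref. [2] consequently captures at most two thirds of the entanglement as $N\to\infty$. The singlet bound of Refs. [5–7] captures at most one third of the ground-state value. For singlets, the part missed in Ref. [2] is exactly the third term of Eq. (18), which comes from coherence between different lengths of the single-well spin.

## V. Conclusion

We have strengthened the orbital-plus-spin bound for every number of spin-1 atoms in a double well, and we have bounded the distillable entanglement of mixed states from both sides. For antiferromagnetic interactions and large atom numbers, we have replaced bounds by formulas with vanishing error. They hold for every cut of every finite connected lattice. The cut enters only through $E_0$, while the state, the temperature, and the field enter only through a single rotor.

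The large-$N$ results keep the lattice and the couplings fixed, and we have not optimized the exponents in the errors. They do not cover the limit of many sites at fixed filling, or temperatures of order $\sqrt N$, at which the relative motion of the sites is excited.

## Appendix: The tunneling term in rotor variables

In this Appendix, $S$ is the spin of one site. Let $\mathcal Y_{Sm}$ be the harmonic polynomial that extends $Y_{Sm}$. The oscillator state $(b^\dagger\cdot b^\dagger)^{(n-S)/2}\mathcal Y_{Sm}(b^\dagger)|0\rangle$ has squared norm $(n-S)!!\,(n+S+1)!!$. Substituting $u$ for $b^\dagger$ in this polynomial gives $e^{in\varphi}Y_{Sm}(x)$. Hence $b^\dagger$ acts as multiplication by $u$, up to ratios of these norms:

$$
b^\dagger=\sum_{s=\pm1}u^{(s)}\sqrt{n+\tfrac52+s(S+\tfrac12)},\qquad b=\sum_{s=\pm1}\bar u^{(s)}\sqrt{n+\tfrac12-s(S+\tfrac12)}.\tag{A1}
$$

Here $u^{(s)}$ and $\bar u^{(s)}$ are the parts of the multiplication operators that change $S$ by $s$. They are bounded. On physical states,

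$$
b_i^\dagger\cdot b_j=\sum_{s,s'}u_i^{(s)}\cdot\bar u_j^{(s')}\sqrt{XY},
$$

where $X=n_i+\frac52+s(S_i+\frac12)$ and $Y=n_j+\frac12-s'(S_j+\frac12)$ are nonnegative. We write

$$
\sqrt{XY}=\tfrac12(X+Y)-\tfrac12(\sqrt X-\sqrt Y)^2 .
$$

The last term is at most $[(X-\bar n)^2+(Y-\bar n)^2]/\bar n\le C(1+T)/N$ in magnitude. A tunneling event changes $1+T$ by a bounded factor, so this term contributes at most $C\langle1+T\rangle/N$.

For the first term, use $[\vec S^2,u^{(s)}]=u^{(s)}[s(2S+1)+1]$ and the same identity for $\bar u^{(s)}$. With $F_{ij}=u_i\cdot\bar u_j$, the first term and its adjoint add up to

$$
(n_i+n_j+3)\,\mathrm{Re}\,F_{ij}+\frac i2\big[\vec S_i^2-\vec S_j^2,\ \mathrm{Im}\,F_{ij}\big].\tag{A2}
$$

Let $\varphi=\varphi_i-\varphi_j$ and $\cos\theta=x_i\cdot x_j$, and put $v_{ij}=1-\mathrm{Re}\,F_{ij}=\frac12|u_i-u_j|^2$. The gradient of $\mathrm{Im}\,F_{ij}$ on either sphere has length

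$$
|\sin\varphi\,\sin\theta|\le1-\cos\varphi\cos\theta=v_{ij}.
$$

One integration by parts therefore bounds the expectation of the commutator by $C\langle T\rangle^{1/2}\langle v^2\rangle^{1/2}$.

The rest of Eq. (A2) is

$$
(n_i+n_j+3)-2\bar n\,v_{ij}-(n_i+n_j+3-2\bar n)\,v_{ij}.
$$

The first part is linear in the occupation numbers. Completing the square at fixed $N$ combines it with the $\varepsilon_i$ into the $a_i$. The second part produces $Nv$ in Eq. (2). The third has expectation at most $C\langle1+T\rangle^{1/2}\langle v^2\rangle^{1/2}$ in magnitude. Altogether,

$$
|\langle R\rangle|\le C\,\frac{\langle1+T\rangle}{N}+C\,\langle1+T\rangle^{1/2}\langle v^2\rangle^{1/2},
$$

and Young's inequality gives Eq. (3).
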